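\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SW}{\mathrm{SW}_{n,N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scal}[2]{\left\langle #1 \,\middle|\, #2\right\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Kerov's theorem from the law of the last box]{Kerov's central limit theorem for Schur-Weyl measures from the law of the last box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M\'eliot's theorem, according to which Young diagrams under Schur-Weyl measures fluctuate around their limit shape like Kerov's gaussian process (see \cite{Mel10}). The law of the last box of the diagram is computed in two ways from the classical dimension formulas, and the comparison of the two results is a gaussian integration by parts formula. No character, cumulant or law of large numbers is needed. The same two identities give the convergence for all test functions of bounded variation.
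\end{abstract}
\maketitle

The tensor space $(\C^{N})^{\otimes n}$ splits into isotypic components under the action of the symmetric group $\sym_{n}$, and the relative dimensions of these components form a probability measure on the partitions of $n$, the \textbf{Schur-Weyl measure}. When $\sqrt{n}/N$ tends to a constant $c$, P. Biane has shown that the rescaled Young diagrams approach a curve $\Omega_{c}$ (\cite{Bia01}). Then P.-L. M\'eliot discovered in \cite{Mel10} that their fluctuations depend on $c$ only through a translation: they are given by the gaussian process found by S. Kerov for the Plancherel measures (\cite{Ker93a}, \cite{IO02}). The purpose of this paper is to give an elementary proof of this result, which is Theorem \ref{main} in \S\ref{final}.\bigskip

The original proof starts from \'Sniady's central limit theorem for characters (\cite{Sni06}), passes from characters to shapes in the algebra of polynomial functions on diagrams, and diagonalizes the covariance by means of hypergeometric identities. The gaussian behaviour also follows from the general theories of \cite{DS19}, \cite{CDM23} and \cite{Rap25}, which rest on cumulant expansions. If $n$ is replaced by a Poisson variable, one obtains the Charlier ensemble (\cite{Joh01}), to which the methods of \cite{BD17} and \cite{BG18} apply; one then still has to return to a fixed size and to locate the mean.

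Here we work at fixed size and directly with the shape. The random diagram $\lambda$ is obtained by adding one box to a random diagram $\kappa$, and two partial fraction expansions give the law of this \textbf{last box} knowing $\kappa$ and knowing $\lambda$ (\S\ref{lastbox}). To first order, both laws are the semicircle law on $[c-2,c+2]$. This is the reason why its orthogonal polynomials, the Chebyshev polynomials of the second kind, appear, and why $c$ acts by a translation; an explanation of these facts was asked for in \cite{Mel10}. To second order, the two laws differ by the fluctuation of the diagram, and this identifies all the limiting moments (\S\ref{core}). The proof for polynomial test functions, which are those handled by the computations of \cite{Mel10}, is then complete. For the convergence as a distribution, \cite{Mel10} refers to a discussion in \cite[\S9]{IO02}; we supply the necessary estimate in \S\ref{estimate}.\bigskip

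Several of our ingredients have a history. The expansions of \S\ref{lastbox} are Kerov's formulas for the transition and cotransition measures (\cite{Ker93b}, \cite{Ker00}), which we reprove. The closest earlier arguments are those of J. Fulman (\cite{Ful05}) and of M. Do\l\k{e}ga and V. F\'eray (\cite{DF16}), who move one box in order to apply Stein's method to characters, under the Plancherel measure and its Jack deformation. Operators that add or remove a box have been computed on functions of the shape by G. Olshanski (\cite{Ols10}), and used for Gelfand measures by G.-N. Han and H. Xiong (\cite{HX26}). Deducing gaussian fluctuations from a linearized equation for a Stieltjes transform is the principle of the loop equations of \cite{Joh98}, \cite{BGG17} and \cite{GH24}, and our identity \eqref{twoways} may be seen as an equation of this kind. Finally, the use of the Poisson kernel in \S\ref{estimate} is borrowed from random matrix theory, see \emph{e.g.} \cite{Shc11}. For Plancherel measures and with a centering by the expectation, continuous test functions have recently been treated in \cite{Ful26} by a Poincar\'e inequality.
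\bigskip

\section{Schur-Weyl measures and their limit shapes}\label{setting}
Let $\nu$ be a partition of length $\ell(\nu)\leq N$, and set $l_{i}=\nu_{i}+N-i$ for $1\leq i\leq N$. The irreducible representations of $\sym_{|\nu|}$ and of $\GL(N,\C)$ labelled by $\nu$ have dimensions
\begin{equation}\label{dimensions}
\dim\nu=\frac{|\nu|!}{\prod_{i}l_{i}!}\,\prod_{i<j}(l_{i}-l_{j})\qquad;\qquad m_{\nu}=\prod_{i<j}\frac{l_{i}-l_{j}}{j-i},
\end{equation}
see \cite[Lectures 4 and 6]{FH91}. The Schur-Weyl measure is $\SW[\lambda]=m_{\lambda}\dim\lambda/N^{n}$, where $|\lambda|=n$ and $\ell(\lambda)\leq N$. Throughout the paper,
$$\eps=\frac{1}{\sqrt{n}}\qquad;\qquad\gamma=\frac{\sqrt{n}}{N},$$
and limits are taken along any sequence of pairs $(n,N)$ such that $n\to\infty$ and $\gamma\to c\in[0,+\infty)$.\bigskip

A \textbf{continuous diagram} is a $1$-Lipschitz function $\omega$ such that $\omega(s)=|s|$ for $|s|$ large. Its \textbf{generating function} is defined, for $z$ non-real or large, by
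\begin{equation}\label{generating}
G_{\omega}(z)=\frac{1}{z}\,\exp\left(\int_{\R}\frac{\omega(s)-|s|}{2\,(z-s)^{2}}\,ds\right).
\end{equation}
A partition $\nu$ is identified with the boundary $\nu(s)$ of its Young diagram turned by 45 degrees. Thus, the empty partition is $|s|$, and adding the box $(i,j)$, whose \textbf{content} is $a=j-i$, adds the function $2\,(1-|s-a|)_{+}$. By two integrations by parts, this multiplies the generating function by
\begin{equation}\label{onebox}
\frac{(z-a)^{2}}{(z-a-1)(z-a+1)}.
\end{equation}
We set $\nu^{*}(s)=\eps\,\nu(s/\eps)$, with the same $\eps$ whatever the size of $\nu$, so that $G_{\nu^{*}}(z)=\sqrt{n}\,G_{\nu}(\sqrt{n}\,z)$.\bigskip

For $t\geq0$ and $z\notin[t-2,t+2]$, let $w_{t}=w_{t}(z)$ be the solution of
$$z=t+w_{t}+w_{t}^{-1},\qquad |w_{t}|<1.$$
If $\im z>0$, then $\im w_{t}<0$. \textbf{Biane's curve} $\Omega_{t}$ is the continuous diagram with generating function
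\begin{equation}\label{biane}
G_{\Omega_{t}}(z)=\frac{2}{z+t+\sqrt{(z-t)^{2}-4}}=\frac{1}{t+w_{t}^{-1}}=\frac{1}{z-w_{t}};
\end{equation}
it is equal to $|s|$ outside $[-2,t+2]$, and it is written out in \cite[\S3]{Bia01}. We shall use nothing else from that paper. Since $\log(z\,G_{\Omega_{t}}(z))=z^{-2}+t\,z^{-3}+\cdots$,
\begin{equation}\label{firstmoments}
\int_{\R}\frac{\Omega_{t}(s)-|s|}{2}\,ds=1\qquad;\qquad\int_{\R}s\,\frac{\Omega_{t}(s)-|s|}{2}\,ds=\frac{t}{2}.
\end{equation}
The \textbf{deviation} of a partition is $\Delta_{\nu}=\nu^{*}-\Omega_{\gamma}$. The next lemma will only serve to replace $\Omega_{\gamma}$ by $\Omega_{c}$ at the very end.

\begin{lemma}\label{lipschitz}
There is an absolute constant $C$ such that $\|\Omega_{\gamma}-\Omega_{c}\|_{\infty}\leq C\,|\gamma-c|$.
\end{lemma}
\begin{proof}
For $\im z>0$,
$$\int_{\R}\frac{\Omega_{\gamma}(s)-\Omega_{c}(s)}{2\,(z-s)}\,ds=\int_{c}^{\gamma}\left(\int_{0}^{w_{t}(z)}\frac{u\,du}{1+tu}\right)dt.$$
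Indeed, both sides vanish at infinity, and both have derivative $\log(z-w_{\gamma})-\log(z-w_{c})$, because of \eqref{biane} and $\partial_{t}w_{t}=-\partial_{z}w_{t}$. The inner integral has modulus at most $1$ if $t\leq1/2$. If $t>1/2$, it equals $t^{-1}w_{t}-t^{-2}\log(1+tw_{t})$, so its imaginary part is bounded by $2+4\pi$. One concludes by Stieltjes inversion.
\end{proof}
\bigskip

\section{The two laws of the last box}\label{lastbox}
We write $\kappa\nearrow\lambda$ if $\lambda$ is obtained from $\kappa$ by adding one box. Let us choose such a pair at random, with $|\lambda|=n$ and $\ell(\lambda)\leq N$, according to
$$\proba[\kappa,\lambda]=\frac{m_{\lambda}\,\dim\kappa}{N^{n}}.$$
By the branching rule $\sum_{\kappa\nearrow\lambda}\dim\kappa=\dim\lambda$ and the Pieri rule $\sum_{\lambda\,:\,\kappa\nearrow\lambda}m_{\lambda}=N\,m_{\kappa}$, the partition $\lambda$ has law $\SW$, and
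$$\proba[\lambda\,|\,\kappa]=\frac{m_{\lambda}}{N\,m_{\kappa}}\qquad;\qquad\proba[\kappa\,|\,\lambda]=\frac{\dim\kappa}{\dim\lambda}.$$
Let $a$ be the content of the box $\lambda\setminus\kappa$, and $x=\eps a$. From now on, $w=w_{\gamma}(z)$, and
$$Y_{\nu}=\frac{G_{\nu^{*}}(z)}{G_{\Omega_{\gamma}}(z)}=\exp\left(\int_{\R}\frac{\Delta_{\nu}(s)}{2\,(z-s)^{2}}\,ds\right).$$

\begin{proposition}[Conditional laws of the last box]\label{twolaws}
For $z$ non-real or large,
\begin{align}
\esper\left[\frac{1}{z-x}\,\middle|\,\kappa\right]&=w+(\gamma+w)\,(Y_{\kappa}-1),\label{up}\\
\esper\left[\frac{1}{z-x}\,\middle|\,\lambda\right]&=w+(\gamma+w^{-1})\,(1-Y_{\lambda}^{-1}).\label{down}
\end{align}
\end{proposition}
\begin{proof}
The product of the factors \eqref{onebox} over the boxes of $\nu$ telescopes along each row, and gives
$$(z+N)\,G_{\nu}(z)=\prod_{i=1}^{N}\frac{z+N-l_{i}}{z+N-l_{i}-1}.$$
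Denote by $\nu\pm e_{i}$ the diagram $\nu$ with one more or one less box in row $i$. The residue of $(z+N)\,G_{\nu}$ at $\nu_{i}+1-i$ and the residue of $1/G_{\nu}$ at $\nu_{i}-i$ are respectively
$$\prod_{j\neq i}\frac{l_{i}+1-l_{j}}{l_{i}-l_{j}}=\frac{m_{\nu+e_{i}}}{m_{\nu}}\qquad\text{and}\qquad-l_{i}\prod_{j\neq i}\frac{l_{i}-1-l_{j}}{l_{i}-l_{j}}=-|\nu|\,\frac{\dim(\nu-e_{i})}{\dim\nu}$$
by \eqref{dimensions}, and they vanish when $\nu\pm e_{i}$ is not a partition. All the poles are simple, and $z\,G_{\nu}(z)=1+O(z^{-2})$ at infinity, so
$$(z+N)\,G_{\kappa}(z)=1+N\,\esper\left[\frac{1}{z-a}\,\middle|\,\kappa\right]\qquad;\qquad\frac{1}{G_{\lambda}(z)}=z-n\,\esper\left[\frac{1}{z-a}\,\middle|\,\lambda\right].$$
After rescaling, the left-hand sides of \eqref{up} and \eqref{down} are therefore $(1+\gamma z)\,G_{\kappa^{*}}(z)-\gamma$ and $z-1/G_{\lambda^{*}}(z)$. It remains to substitute $G_{\nu^{*}}=Y_{\nu}/(\gamma+w^{-1})$ and $1+\gamma z=(\gamma+w)(\gamma+w^{-1})$.
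\end{proof}
\bigskip

\section{Chebyshev polynomials and gaussian integration by parts}\label{core}
The Chebyshev polynomials of the second kind are defined by $U_{k}(2\cos\theta)=\frac{\sin(k+1)\theta}{\sin\theta}$, or equivalently by $\sum_{k\geq0}U_{k}(t)\,w^{k}=(1-tw+w^{2})^{-1}$. They are orthonormal for the semicircle law $\rho(dt)=\frac{1}{2\pi}\sqrt{4-t^{2}}\,dt$ on $[-2,2]$. With $\scal{f}{g}=\int_{\R}f(s)\,g(s)\,ds$, we set for $k\geq0$
$$W_{k}(\nu)=\frac{\sqrt{n}}{2}\scal{U_{k}(s-\gamma)}{\Delta_{\nu}(s)}\qquad;\qquad u_{k}=U_{k}(x-\gamma).$$
By \eqref{firstmoments}, $W_{0}(\lambda)=0$.

We shall deal with real polynomials in the symbols $\eps,\gamma,x,W_{0},W_{1},\ldots$, whose coefficients do not depend on $n$ or $N$. The \textbf{weight} of $W_{k}$ is $k$, that of $x$ is $1$, and that of $\eps$ and $\gamma$ is $0$. The notation $O_{d}$ stands for any such polynomial of weight at most $d$, and $\partial_{k}=\partial/\partial W_{k}$. Unless $\kappa$ is indicated, the $W_{k}$'s are evaluated at $\lambda$.

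\begin{lemma}\label{coefficients}
For $k\geq0$, there are polynomials $A_{k}$ and $B_{k}$ of weight at most $k$, not involving $x$, such that
$$\esper[u_{k}\,|\,\kappa]=\delta_{k,0}+\eps A_{k}(\kappa),\qquad\esper[u_{k}\,|\,\lambda]=\delta_{k,0}+\eps B_{k}(\lambda),\qquad B_{k}-A_{k}=(k+1)\,W_{k}+\eps\,O_{k}.$$
\end{lemma}
\begin{proof}
For $z$ large, the generating series of the $U_{k}$'s and its derivative in $w$ read
$$\frac{1}{z-s}=\sum_{k\geq0}U_{k}(s-\gamma)\,w^{k+1}\qquad;\qquad\frac{1}{(z-s)^{2}}=\frac{w^{2}}{1-w^{2}}\sum_{k\geq0}(k+1)\,U_{k}(s-\gamma)\,w^{k}.$$
Hence $Y_{\nu}=\exp(\eps w^{2}S(\nu))$, where $S=\frac{1}{1-w^{2}}\sum_{k\geq0}(k+1)\,W_{k}\,w^{k}$. By Proposition \ref{twolaws}, the first two identities hold with
$$\sum_{k\geq0}A_{k}\,w^{k}=(\gamma+w)\,\frac{\E^{\eps w^{2}S}-1}{\eps w}\qquad;\qquad\sum_{k\geq0}B_{k}\,w^{k}=(\gamma+w^{-1})\,\frac{1-\E^{-\eps w^{2}S}}{\eps w}.$$
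The coefficient of $w^{k}$ has weight at most $k$ in $S$ and in its powers, so also in these two series. At $\eps=0$, they reduce to $(\gamma w+w^{2})\,S$ and $(\gamma w+1)\,S$, whose difference is $(1-w^{2})\,S$.
\end{proof}

\begin{example}
One finds $A_{1}=\gamma W_{0}$ and $B_{1}=2W_{1}+\gamma W_{0}$. As $W_{0}(\kappa)=-\eps$, the two ways of computing $\esper[u_{1}]$ give $\esper[W_{1}]=-\gamma\eps/2$. The next proposition is the same computation with a polynomial inserted.
\end{example}

\begin{proposition}[Approximate integration by parts]\label{ibp}
Let $k\geq1$, and let $F\in\R[W_{1},W_{2},\ldots]$ have weight at most $d-k$. There is a polynomial $R$ in $\eps,\gamma,W_{1},W_{2},\ldots$, of weight at most $d$, such that
$$(k+1)\,\esper[W_{k}\,F]=\esper[\partial_{k}F]+\eps\,\esper[R].$$
\end{proposition}
\begin{proof}
We condition $u_{k}F(\lambda)$ on $\lambda$ and $u_{k}F(\kappa)$ on $\kappa$. By Lemma \ref{coefficients},
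\begin{equation}\label{twoways}
\esper\left[u_{k}\,\frac{F(\lambda)-F(\kappa)}{\eps}\right]=\esper\big[(B_{k}F)(\lambda)-(A_{k}F)(\kappa)\big].
\end{equation}
Since $\lambda^{*}(s)-\kappa^{*}(s)=2\,(\eps-|s-x|)_{+}$,
$$W_{j}(\lambda)-W_{j}(\kappa)=\eps\int_{-1}^{1}U_{j}(x-\gamma+\eps t)\,(1-|t|)\,dt=\eps\,u_{j}+\eps^{2}\,O_{j}.$$
So, Taylor's formula for polynomials gives $F(\lambda)-F(\kappa)=\eps\sum_{j}u_{j}\,\partial_{j}F+\eps^{2}\,O_{d-k}$ and $(A_{k}F)(\kappa)=A_{k}F+\eps\,O_{d}$. Thus, \eqref{twoways} becomes
$$\sum_{j\geq1}\esper[u_{k}u_{j}\,\partial_{j}F]=(k+1)\,\esper[W_{k}F]+\eps\,\esper[O_{d}].$$
Now, if $p$ is a polynomial of degree $m$, then by expanding it over the $U_{i}$'s one gets from Lemma \ref{coefficients}
$$\esper[p(x-\gamma)\,|\,\lambda]=\int p\,d\rho+\eps\,O_{m},$$
where the last term does not involve $x$. In particular, $\esper[u_{k}u_{j}\,|\,\lambda]=\delta_{j,k}+\eps\,O_{j+k}$, and conditioning on $\lambda$ removes $x$ from the remainders without raising their weight.
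\end{proof}

In the following, $(\xi_{k})_{k\geq2}$ is a sequence of independent centered gaussian variables, with $\xi_{k}$ of variance $1/k$.

\begin{theorem}[Gaussian limit of the Chebyshev functionals]\label{moments}
Under $\SW$, the sequence $(W_{k})_{k\geq1}$ converges to $(\xi_{k+1})_{k\geq1}$ in joint moments, and therefore in finite-dimensional laws.
\end{theorem}
\begin{proof}
Let $M_{d}$ be the maximum of $|\esper[P]|$ over the finitely many monomials $P$ in $W_{1},W_{2},\ldots$ of weight at most $d$. It is finite for each $(n,N)$, and $M_{0}=1$. Every non-constant monomial can be written as $W_{k}F$, so Proposition \ref{ibp} gives $M_{d}\leq C_{d}\,(M_{d-1}+\eps M_{d})$, with $C_{d}$ independent of $n$. For $n$ large, $M_{d}\leq2C_{d}\,M_{d-1}$, and by induction each $M_{d}$ stays bounded. Consequently,
$$\esper[W_{k}F]=\frac{1}{k+1}\,\esper[\partial_{k}F]+O(\eps).$$
Without the error term, this is the recursion satisfied by the moments of $(\xi_{k+1})_{k\geq1}$. The moments thus converge by induction on the weight, and a gaussian law is determined by its moments.
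\end{proof}
\bigskip

\section{An estimate for non-polynomial test functions}\label{estimate}
To go beyond polynomials, we use Proposition \ref{twolaws} near the real axis instead of near infinity. Fix $L>0$. In this section, $C$ denotes constants that depend only on $L$ and on an upper bound for $\gamma$. Let
$$v(s,\eta)=\frac{1}{\pi}\int_{\R}\frac{\eta\,\Delta_{\lambda}'(t)}{(s-t)^{2}+\eta^{2}}\,dt$$
be the harmonic extension of $\Delta_{\lambda}'$ to the upper half-plane. Notice that $|v|\leq2$.

\begin{lemma}\label{harmonic}
If $|s|\leq L$ and $0<\eta\leq1$, then $\esper|v(s,\eta)|\leq C\,\eps\,\eta^{-3/2}$.
\end{lemma}
\begin{proof}
As $|v|\leq2$, we may assume that $\eta\geq\eps$. Set $z=s+\I\eta$. An integration by parts shows that $\frac{\pi}{2}\,v(s,\eta)\in[-\pi,\pi]$ is an argument of $Y_{\lambda}$, whence $|v(s,\eta)|\leq2\,|Y_{\lambda}-1|$. So, it is enough to prove that $\esper|Y_{\lambda}-1|^{2}\leq C\,\eps^{2}\eta^{-3}$.

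Let $r=1/(z-x)$ and $b=\esper[r\,|\,\lambda]$. By \eqref{down} and \eqref{onebox},
$$Y_{\lambda}=\frac{z-w}{z-b}\qquad;\qquad Y_{\kappa}=Y_{\lambda}\,(1-\eps^{2}r^{2}).$$
Since $|r|\leq1/\eta$ and $\im(z-b)=\eta\,(1+\esper[\,|r|^{2}\,|\,\lambda])$, it follows that
$$|Y_{\lambda}|,\,|Y_{\kappa}|\leq\frac{C}{\eta}\qquad;\qquad\esper|Y_{\lambda}-Y_{\kappa}|=\eps^{2}\,\esper\big[|r|^{2}\,|Y_{\lambda}|\big]\leq\frac{C\eps^{2}}{\eta}.$$
Consider the random function $\Psi(y)=\big(r-w-(\gamma+w)(y-1)\big)\,\overline{(y-1)}$. By \eqref{up}, $\esper[\Psi(Y_{\kappa})]=0$. On the disc $|y|\leq C/\eta$, the Lipschitz constant of $\Psi$ is $O(1/\eta)$, so $|\esper[\Psi(Y_{\lambda})]|\leq C\eps^{2}\eta^{-2}$. On the other hand, $b-w=(z-b)(Y_{\lambda}-1)$, and therefore
$$\esper[\Psi(Y_{\lambda})\,|\,\lambda]=(w^{-1}-b)\,|Y_{\lambda}-1|^{2}.$$
As $\im(w^{-1}-b)=\eta-\im w-\im b\geq\eta$, the imaginary parts give $\eta\,\esper|Y_{\lambda}-1|^{2}\leq C\eps^{2}\eta^{-2}$.
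\end{proof}

\begin{proposition}[Uniform bound on linear functionals]\label{interpolation}
Let $f$ be a function supported by $[-L,L]$, with integral $0$ and with finite total variation $V(f)$ on $\R$. For $0<h\leq1/2$,
$$\sqrt{n}\,\,\esper\big|\!\scal{f}{\Delta_{\lambda}}\!\big|\leq C\left(h^{-3/2}\,\|f\|_{L^{1}}+h^{1/2}\,V(f)\right).$$
\end{proposition}
\begin{proof}
The primitive $g(s)=\int_{-\infty}^{s}f$ is supported by $[-L,L]$, and $\|g\|_{L^{1}}\leq2L\,\|f\|_{L^{1}}$. The function $\phi(\eta)=\int g(s)\,v(s,\eta)\,ds$ extends continuously to $\eta=0$, with $\phi(0)=\scal{g}{\Delta_{\lambda}'}=-\scal{f}{\Delta_{\lambda}}$. Since $v$ is harmonic, $\phi''(\eta)=-\int v(s,\eta)\,df(s)$, which is bounded. Hence,
$$\phi(0)=2\phi(h)-\phi(2h)+\int_{0}^{2h}\min(\eta,2h-\eta)\,\phi''(\eta)\,d\eta,$$
and it suffices to apply Lemma \ref{harmonic} to each of the three terms.
\end{proof}
\bigskip

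\section{Kerov's central limit theorem for Schur-Weyl measures}\label{final}
For $s\in[c-2,c+2]$, write $s=c+2\cos\theta(s)$ with $\theta(s)\in[0,\pi]$. \textbf{Kerov's process} on this interval is the random series $\Delta_{c}(s)=\frac{1}{\pi}\sum_{k\geq2}\xi_{k}\sin(k\theta(s))$. It acts on a bounded measurable function $f$ by
$$\scal{f}{\Delta_{c}}=\frac{1}{\pi}\sum_{k\geq2}\xi_{k}\int_{c-2}^{c+2}f(s)\,\sin(k\theta(s))\,ds=\sum_{k\geq1}\xi_{k+1}\int f(c+t)\,U_{k}(t)\,\rho(dt).$$
By Bessel's inequality, this series of independent variables converges in $L^{2}$ and almost surely, and its variance is at most $\int f(c+t)^{2}\,\rho(dt)$.

\begin{theorem}[Central limit theorem for Schur-Weyl measures]\label{main}
Let $\lambda$ have law $\SW$, with $n\to\infty$ and $\gamma=\sqrt{n}/N\to c\geq0$.
\begin{enumerate}
\item The process $\big(\frac{\sqrt{n}}{2}\scal{U_{k}(s-c)}{\Delta_{\lambda}(s)}\big)_{k\geq1}$ converges in finite-dimensional laws to $(\xi_{k+1})_{k\geq1}$.
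\item If $f:\R\to\R$ has bounded variation on compact intervals, then $\frac{\sqrt{n}}{2}\scal{f}{\Delta_{\lambda}}$ converges in law to $\scal{f}{\Delta_{c}}$, jointly for any finite family of such functions. This applies in particular to any $f\in C^{\infty}([c-2,c+2])$, extended by $0$.
\item If $\gamma=c+o(n^{-1/2})$, both statements hold with $\lambda^{*}-\Omega_{c}$ in place of $\Delta_{\lambda}=\lambda^{*}-\Omega_{\gamma}$.
\end{enumerate}
\end{theorem}

\noindent Two comments are needed in order to compare this with the statement of \cite{Mel10}. First, the relation $\sqrt{n}\simeq cN$ of that paper has to be understood as in (3). Indeed, by \eqref{firstmoments}, replacing $\Omega_{\gamma}$ by $\Omega_{c}$ shifts the first coordinate in (1) by $\sqrt{n}\,(\gamma-c)/2$, so this condition is necessary. Secondly, the series $\Delta_{c}$ is printed there with coefficients $\xi_{k}/k$. When $\xi_{k}$ has variance $1/k$, the normalization compatible with (1) is the one above.

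\begin{proof}
One has $U_{k}(s-c)=U_{k}(s-\gamma)+\sum_{j<k}o(1)\,U_{j}(s-\gamma)$, so (1) follows from Theorem \ref{moments}. Together with $W_{0}=0$, this also proves (2) for polynomials. Assertion (3) is a consequence of (1), (2) and Lemma \ref{lipschitz}, the functions $\Omega_{\gamma}-\Omega_{c}$ being supported by a fixed interval.

It remains to prove (2) in general, and by linearity we may consider a single function $f$. Let us first confine $\Delta_{\lambda}$ to a fixed interval by the usual first moment bound. By the Robinson-Schensted-Knuth correspondence (\cite[Chapters 3 and 4]{Ful97}), $\lambda_{1}$ and $\ell(\lambda)$ are distributed as the maximal lengths of a weakly increasing and of a strictly decreasing subsequence in a uniform word of length $n$ over $N$ letters. So, with $m=\lceil L\sqrt{n}\rceil$,
$$\proba[\max(\lambda_{1},\ell(\lambda))\geq m]\leq2\binom{n}{m}\binom{N+m-1}{m}N^{-m}\leq2\left(\frac{\E^{2}}{L^{2}}+\frac{\E^{2}\gamma}{L}\right)^{m}.$$
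We fix $L>c+2$ large enough for this to go to $0$. Then $\Delta_{\lambda}$ is supported by $[-L,L]$ with probability tending to $1$.

Choose polynomials $p_{j}$ that converge to $f$ in $L^{1}([-L,L])$, with bounded supremum norms and bounded total variations on this interval. For instance, one can mollify $f$ and then approximate the result in the $C^{1}$ norm. After adding to $p_{j}$ a constant that tends to $0$, the function $f_{j}=(f-p_{j})\,\mathbf{1}_{[-L,L]}$ has integral $0$. Since $\|f_{j}\|_{L^{1}}\to0$ and $V(f_{j})$ is bounded, Proposition \ref{interpolation} with $h$ arbitrarily small gives
$$\lim_{j\to\infty}\,\sup_{n}\,\sqrt{n}\,\,\esper\big|\!\scal{f_{j}}{\Delta_{\lambda}}\!\big|=0.$$
With probability tending to $1$, $\scal{f}{\Delta_{\lambda}}=\scal{p_{j}}{\Delta_{\lambda}}+\scal{f_{j}}{\Delta_{\lambda}}$. Moreover, $\frac{\sqrt{n}}{2}\scal{p_{j}}{\Delta_{\lambda}}$ converges in law to $\scal{p_{j}}{\Delta_{c}}$ for each $j$, and $\scal{p_{j}}{\Delta_{c}}\to\scal{f}{\Delta_{c}}$ in $L^{2}$ by the variance bound above. Letting $n$ and then $j$ go to infinity (\cite[Theorem 3.2]{Bil99}), we obtain (2).
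\end{proof}
\bigskip

\end{document}
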